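\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EUF}{\ensuremath{\mathcal{EUF}}}
\newcommand{\LRA}{\ensuremath{\mathcal{LRA}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\uc}{\underline c}
\newcommand{\ue}{\underline e}
\newcommand{\ut}{\underline t}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\uz}{\underline z}
\newcommand{\ite}{\mathrm{ite}}
\newcommand{\val}{\mathrm{val}}

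\title{Uniform Interpolants in Combined Theories:\\ Polynomial Algorithms and the Role of Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniform interpolants are known to exist in disjoint unions of convex, stably infinite, equality interpolating theories that have them, but the known algorithms take at least exponential time. We determine when polynomial time is possible. Let $T$ be universal and stably infinite. Uniform interpolants of conjunctions of literals in $T\cup\EUF$ can be computed in polynomial time, as DAGs with case distinctions, if and only if $T$ is convex over each of its models and has polynomial-time uniform interpolants and Beth definitions of its own. These theories are closed under disjoint union. They include linear rational arithmetic, so that uniform interpolants for linear arithmetic with uninterpreted functions are computable in polynomial time. When convexity fails, uniform interpolants either do not exist or require exponential size, even if implicit definitions are allowed. The lower bound uses no complexity assumption.
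\end{abstract}

\section{Introduction}

The theory \EUF{} of equality with uninterpreted function symbols is seldom used alone. In verification it is joined to other theories, above all to linear arithmetic. Satisfiability in such unions is well understood. The method of Nelson and Oppen \cite{NO} decides a conjunction of literals by exchanging equalities between procedures for the components. If the components are convex and their procedures are polynomial, then so is the combined procedure \cite{Oppen}.

A model checker must also project variables away. Quantifier elimination is lost once uninterpreted functions are present, and its substitute is uniform interpolation. The \emph{uniform interpolant} (UI), or \emph{cover}, of $\exists\ue\,\phi(\ue,\uz)$ is the strongest quantifier-free consequence of $\phi$ in which the $\ue$ do not occur. Gulwani and Musuvathi \cite{GM} proposed cover algorithms for \EUF, for linear arithmetic and for their union. Calvanese, Ghilardi, Gianola, Montali and Rivkin proved that UIs exist in \EUF{} \cite{cade19}, and that their existence transfers to disjoint unions of convex, stably infinite, equality interpolating theories \cite{ijcar20}.

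The cost of computing UIs is much less understood. Ghilardi, Gianola and Kapur \cite{GGK} give two algorithms for \EUF{} that compress their output by means of DAGs. Both are exponential in the worst case, and the authors ask for which inputs they take polynomial time. The combined algorithm of \cite{ijcar20} starts by guessing a partition of the variables, and its authors leave open whether this can be avoided. To our knowledge, no counterpart of Oppen's theorem was known for UIs.

In this paper we prove such a counterpart, together with its converse. All theories are universal and stably infinite, and inputs are conjunctions of literals.
\begin{enumerate}
\item \emph{Arithmetic.} UIs in the union of linear rational arithmetic (\LRA) and \EUF{} are computable in polynomial time (Theorem~\ref{thm:uflra}).
\item \emph{Characterization.} UIs in $T\cup\EUF$ are computable in polynomial time if and only if $T$ is convex over each of its models and has polynomial-time UIs and Beth definitions (Theorem~\ref{thm:char}). The theories with these properties are closed under disjoint union (Theorem~\ref{thm:comb}).
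\item \emph{Lower bound.} If $T$ has amalgamation and is not convex over its models, then UIs in $T\cup\EUF$ require exponential size (Theorem~\ref{thm:lower}). The proof is unconditional and applies to every such $T$.
\item \emph{Transfer.} If the output may contain implicit definitions, no algorithm for Beth definitions is needed. Polynomial time then transfers to $T_1\cup T_2$ under the very hypotheses under which existence transfers in \cite{ijcar20} (Theorem~\ref{thm:blackbox}).
\end{enumerate}

These statements depend on the output format. Ours extends the DAGs of \cite{GGK} by if-then-else nodes and, for infinite signatures, by nodes whose symbol is selected by Boolean nodes. For arithmetic the latter amount to divisions by a computed integer, and each of them can be written as one linear equation with a unique solution. The output and its negation can therefore both be given to an ordinary SMT solver. Some such extension is necessary: with fixed coefficients, UIs in $\LRA\cup\EUF$ are exponentially large (Proposition~\ref{prop:primes}).

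The method is to compute the \emph{truth value} of the UI in a model rather than the formula itself. The UI holds of a tuple exactly when the input has a solution in some extension of the model. Convexity provides a most general solution, whose equalities can be propagated between the components without guessing. We write this propagation as a program that accesses the model only through its operations, and then translate the program into a DAG. The resulting algorithms are polynomial in the ordinary Turing model.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and the output format, and states the problem. Sections~\ref{sec:comb} and~\ref{sec:arith} present the combination algorithm and the algorithm for arithmetic. Both are proved correct in Section~\ref{sec:proofs}. Section~\ref{sec:lower} contains the lower bounds and the characterization, and Section~\ref{sec:concl} concludes.

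\medskip
\noindent\textbf{Related work.}
The closest result is the existence theorem of \cite{ijcar20}. From it we take the idea of treating implicitly defined variables as parameters, and the gluing of extensions of the component models. The link between equality interpolation \cite{YM} and Beth definability is due to Bruttomesso, Ghilardi and Ranise \cite{BGR}. Recent work studies the existence of UIs in theory extensions \cite{SS} and their failure for array theories \cite{RR}.

Several of our tools are classical. Lahiri, Ball and Cook \cite{LBC} run decision procedures symbolically to obtain shared formulae over a given set of predicates, whereas a UI must also introduce new terms. The correspondence between machines over a structure and circuits with selectors is developed in \cite{Poizat}. Our rounding lemma is the preprocessing of Frank and Tardos \cite{FT}, carried out in an arbitrary ordered vector space. Related reductions of linear problems to Boolean ones appear in \cite{Tardos,FK}, and the treatment of disequalities follows \cite{LM}. The lower bound ends with an adversary argument in the style of \cite{BGS}.

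\section{Preliminaries}\label{sec:prelim}

Signatures are countable and include equality. Symbols are named by bit strings, from which their kind and arity can be read in polynomial time. A \emph{constraint} is a conjunction of literals, and a \emph{primitive formula} has the form $\exists\ue\,\phi(\ue,\uz)$ with $\phi$ a constraint. We call the $\ue$ \emph{variables} and the $\uz$ \emph{parameters}. We assume that there is at least one parameter $z_0$.

\emph{Throughout the paper, theories are universal and stably infinite}. The latter means that every satisfiable constraint is satisfiable in an infinite model. By the Robinson Diagram Lemma and compactness, every model $\cM$ then has extensions of every infinite cardinality $\kappa\ge|\cM|$. We write $\Delta(\cM)$ for the diagram of $\cM$, and we use the same letter for a structure and its support.

By $\EUF(\Sigma)$ we mean the empty theory in a signature $\Sigma$ of function symbols of positive arity; free constants are treated as parameters. By \LRA{} we mean the theory of ordered $\Q$-vector spaces with a positive element $1$. Its symbols are $0,1,+,\le$ and multiplication by $q$ for each $q\in\Q$. Unions of theories are always over disjoint signatures.

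\subsection{Uniform Interpolants and Generic Solutions}

A quantifier-free formula $\psi(\uz)$ is a UI of $\exists\ue\,\phi(\ue,\uz)$ in $T$ if $T\models\phi\to\psi$, and $T\models\psi\to\theta$ for every quantifier-free $\theta(\uz,\uy)$ with $T\models\phi\to\theta$. We say that $T$ \emph{has UIs} if every primitive formula has one.

Let $\cM\models T$ and let $\ua$ be a tuple from $\cM$. A \emph{solution of $\phi(\ue,\ua)$ over $\cM$} is a pair $(\cN,\ub)$ such that $\cN$ is a model of $T$ extending $\cM$ and $\cN\models\phi(\ub,\ua)$. We use the Cover-by-Extensions Lemma of \cite{cade19} in the following form.

\begin{lemma}[\cite{cade19}]\label{lem:cover}
A quantifier-free $\psi(\uz)$ is a UI of $\exists\ue\,\phi(\ue,\uz)$ if and only if, for all $\cM\models T$ and all $\ua$ from $\cM$, we have $\cM\models\psi(\ua)$ exactly when $\phi(\ue,\ua)$ is solvable over $\cM$.
\end{lemma}

If $T$ has UIs, then it has \emph{amalgamation}: any two extensions $\cN_1,\cN_2$ of a model $\cM$ embed over $\cM$ in a common model. Indeed, a finite part of $\Delta(\cN_2)$ is a constraint solvable over $\cM$. Its UI holds in $\cM$ and hence in $\cN_1$, so it is solvable over $\cN_1$, and compactness applies.

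A \emph{link} is an equality $e_i=e_j$, or an equality $e_i=c$ with $c\in\cM$. The \emph{pattern} of a solution is the finite set of all links that it satisfies. A link is \emph{forced} if every solution satisfies it. A solution is \emph{generic} if it satisfies only forced links.

Recall that $T$ is \emph{convex} if every constraint that implies a non-empty disjunction of equalities between variables implies one of them. We need the version of this property relative to a model.

\begin{definition}
$T$ is \emph{locally convex} if the following holds for all $\cM$, $\phi$, $\ua$ and $k\ge1$: if every solution of $\phi(\ue,\ua)$ over $\cM$ satisfies one of the links $\epsilon_1,\dots,\epsilon_k$, then some $\epsilon_i$ is forced.
\end{definition}

\begin{lemma}\label{lem:generic}
\emph{(i)} In a locally convex theory, every solvable constraint has a generic solution.
\emph{(ii)} Convex theories are locally convex. The converse holds if any two models embed in a common model.
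\end{lemma}

\begin{proof}
(i) By local convexity, every finite subset of
$T\cup\Delta(\cM)\cup\{\phi(\ue,\ua)\}\cup\{\neg\epsilon\mid\epsilon\text{ is not forced}\}$
is consistent. A model of the whole set is a generic solution.

(ii) Suppose that every solution satisfies some $\epsilon_i$. By compactness, $\phi$ and a finite part of $\Delta(\cM)$ imply $\bigvee_i\epsilon_i$, and convexity selects a disjunct. Conversely, suppose that a constraint implies a disjunction of equalities but none of the disjuncts. Embed a counterexample to each disjunct in a single model. Local convexity fails over that model.
\end{proof}

The constraint $\phi(\ue,\ua)$ \emph{implicitly defines} $e_i$ over $\cM$ if
\begin{equation}\label{eq:twocopy}
\phi(\ue,\ua)\wedge\phi(\ue',\ua)\wedge e_i\ne e_i'
\end{equation}
has no solution over $\cM$. We say that $T$ has the \emph{Beth property} if, whenever a solvable constraint implicitly defines $e_i$, some link $e_i=c$ with $c\in\cM$ is forced.

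Convex, equality interpolating theories have this property. In such theories, a variable implicitly defined by a primitive formula equals a term in the parameters \cite{BGR,ijcar20}. It suffices to apply this fact to the conjunction of $\phi$ with a finite part of $\Delta(\cM)$ that refutes~\eqref{eq:twocopy}.

\subsection{DAGs and Programs}

An \emph{ite-DAG} is a sequence of nodes, each of which denotes an element or a truth value. A node is one of the following:
\begin{itemize}
\item a parameter;
\item a symbol of the signature, or a Boolean connective, applied to earlier nodes;
\item an expression $\ite(\beta,t,t')$, where $\beta,t,t'$ are earlier nodes.
\end{itemize}
A \emph{switched DAG} may also contain \emph{switched nodes}. Such a node applies to earlier nodes $t_1,\dots,t_k$ the function or predicate symbol whose name is spelled by earlier Boolean nodes $\beta_1,\dots,\beta_l$, in some fixed padded encoding. If they do not spell a suitable name, the node returns $z_0$, respectively false.

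The last node of a DAG is its output. By a case distinction on the Boolean nodes, a switched DAG with Boolean output unravels to a quantifier-free formula. For a finite signature, a switched node abbreviates a chain of $\ite$ nodes. The size of a DAG is its length in bits.

Our most liberal format is a \emph{definitional DAG}. This is a formula
\[
\exists\uy\,\big(\delta(\uy,\uz)\wedge\Phi(\uy,\uz)\big),
\qquad\text{where }\ T\models\forall\uz\,\exists!\uy\ \delta(\uy,\uz),
\]
and $\delta,\Phi$ are switched DAGs. The DAG-representations of \cite{GGK} are the case in which $\delta$ is a list of equations $y_i=t_i$. A definitional DAG is negated by negating $\Phi$. It too is equivalent to a quantifier-free formula. Indeed, since $T$ is universal, Herbrand's theorem gives finitely many tuples of terms $\ut_k(\uz)$ with $T\models\bigvee_k\delta(\ut_k,\uz)$, and we may take $\bigvee_k(\delta(\ut_k,\uz)\wedge\Phi(\ut_k,\uz))$.

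We describe DAGs by means of \emph{programs}. A program is a deterministic Turing machine with additional registers, which hold elements of a structure. Its input is a string together with a tuple $\ua$ of elements. In one step it may execute an instruction written on a special tape. The instruction names a symbol and some registers. It either stores the value of a function in a new register, or tests an atom. The output is a string, which may name registers. A program is \emph{polynomial} if, in all models of $T$, its number of steps is bounded by a fixed polynomial in the length of the input string.

\begin{lemma}\label{lem:compile}
Let $\Pi$ be a polynomial program with a yes/no answer. From an input string one can compute in polynomial time a switched DAG that gives the answer of $\Pi$ in every model of $T$. Switched nodes are not needed for symbols in a list that can be computed from the string in polynomial time. Conversely, there is a polynomial program that evaluates switched DAGs.
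\end{lemma}

\begin{proof}
Let $p$ bound the number of steps. As in the Cook--Levin construction, we describe the configuration after each step $t\le p$ by Boolean nodes. They are computed from the previous configuration and from the answer to the test made at step $t$, if any.

Each parameter and each step get an element node, and we address a register by the step that fills it. The $i$-th operand of the instruction at step $t$ is selected from the earlier element nodes by a chain of $\ite$ nodes that compare addresses. For each $k\le p$ we apply a switched node of either kind to the first $k$ operands, and a further chain selects the result that the instruction asks for. For a listed symbol we use an ordinary node in this chain. The converse is immediate.
\end{proof}

\subsection{Problem Statement}

We say that $T$ has \emph{polynomial UIs} if there is a polynomial-time algorithm that maps every primitive formula to a switched DAG for its UI. By Lemmas~\ref{lem:cover} and~\ref{lem:compile}, this holds if and only if \emph{some polynomial program decides whether $\phi(\ue,\ua)$ is solvable over $\cM$}.

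We say that $T$ has \emph{polynomial Beth definitions} if it has the Beth property and a polynomial program computes the element $c$ in that property from $\phi$, $i$ and $\ua$.

Our problem is to determine when a union of theories has polynomial UIs. What we shall combine are programs that return more than a truth value.

\begin{definition}
A \emph{solver} for $T$ is a polynomial program with the following behaviour on input $\phi,\ua$ in a model $\cM$. If $\phi(\ue,\ua)$ is not solvable over $\cM$, it reports this. Otherwise it returns the pattern of a generic solution.
\end{definition}

Clearly a theory with a solver has polynomial UIs.

\begin{lemma}\label{lem:solver}
A locally convex theory with polynomial UIs and polynomial Beth definitions has a solver.
\end{lemma}

\begin{proof}
First test whether $\phi$ is solvable. If it is, then by Lemma~\ref{lem:generic} it suffices to list the forced links. The link $e_i=e_j$ is forced if and only if $\phi\wedge e_i\ne e_j$ is unsolvable. If \eqref{eq:twocopy} is solvable, then two solutions differ at $e_i$, so no link $e_i=c$ is forced. Otherwise the Beth program supplies the forced link $e_i=c$.
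\end{proof}

\section{The Combination Algorithm}\label{sec:comb}

Let $T_1$ and $T_2$ have solvers. The input is a constraint of $T_1\cup T_2$ and a tuple $\ua$ from a model $\cM$ of $T_1\cup T_2$. Each solver is run in the corresponding reduct of $\cM$.

\begin{description}
\item[(0)] \framebox{\emph{Purification:}} Name alien subterms by new variables, so that the constraint becomes $\phi_1(\ue,\uz)\wedge\phi_2(\ue,\uz)$ with $\phi_j$ in the signature of $T_j$. Let $n$ be the length of $\ue$, and put $E_0:=\emptyset$.
\item[(1)] \framebox{\emph{Propagation Rule:}} In round $t=1,2,\dots$, let $j=1$ if $t$ is odd and $j=2$ otherwise. Call the solver of $T_j$ on $\phi_j\wedge\bigwedge E_{t-1}$, passing the elements that occur in $E_{t-1}$ as additional parameters. If there is no solution, stop with this answer. Otherwise let $E_t$ be the pattern returned.
\item[(2)] \framebox{\emph{Stopping Rule:}} If $t\ge2$ and $E_t=E_{t-1}$, return the links of $E_t$ that concern the original variables.
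\end{description}

\begin{proposition}\label{prop:term}
The algorithm stops within $n+2$ rounds, and it is a polynomial program.
\end{proposition}

\begin{proof}
Define the rank of a pattern as the number of distinct values outside $\cM$ in a tuple with that pattern. The rank of $E_1$ is at most $n$, and $E_{t-1}\subseteq E_t$ for all $t$. If $t\ge2$ and the inclusion is strict, then a new link identifies a value outside $\cM$ with another value or with an element of $\cM$. Hence the rank drops.

Each call receives $\phi_j$, at most $n^2+n$ links and at most $n$ new parameters. Its input therefore has polynomial length.
\end{proof}

The last point is where the blow-up is avoided. A value found in one round enters the next round as a parameter. Neither the term that denotes it nor the conditions under which it was found are passed on.

\subsection{The Solver for \EUF}\label{sec:euf}

For $\EUF(\Sigma)$ we use congruence closure with $\cM$ as an oracle. This corresponds to following a single branch of the tableaux algorithm of \cite{GGK}, whose branches have quadratic length.

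Name all parameters and subterms by variables. The literals then have the forms $f(\ux)=x$, $x=x'$, $x=c$ and $x\ne x'$, with $c\in\cM$. Build the least equivalence relation $\sim$ on $\ue\cup\cM$ that contains the literals $x=x'$ and $x=c$ and is closed under two rules.
\begin{description}
\item[] \framebox{\emph{Congruence Rule:}} If $f(\ux)=x$ and $f(\ux')=x'$ are literals and $\ux\sim\ux'$ componentwise, then $x\sim x'$.
\item[] \framebox{\emph{Evaluation Rule:}} If $f(\ux)=x$ is a literal and $\ux\sim\uc$ for a tuple $\uc$ from $\cM$, then $x\sim f^{\cM}(\uc)$.
\end{description}
Report that there is no solution as soon as $\sim$ relates two distinct elements of $\cM$, or the two sides of a disequality. Otherwise return the links contained in $\sim$. Each literal is evaluated at most once, and each useful application of the first rule merges two classes of variables. So the program is polynomial.

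\begin{example}
Consider in $\LRA\cup\EUF$ the formula
\[
\exists e_1e_2e_3\,\big(z_1\le e_1\le z_2\ \wedge\ 2e_3=e_2+z_1\ \wedge\ e_2=f(e_1)\ \wedge\ g(e_3)=z_3\big).
\]
If $a_1>a_2$, the first round fails. If $a_1<a_2$, neither solver finds a non-trivial link, and the algorithm accepts. If $a_1=a_2$, successive rounds find $e_1=a_1$, then $e_2=f(a_1)$, then $e_3=(f(a_1)+a_1)/2$. The fourth round evaluates $g$ at this element. The UI is thus
\[
z_1\le z_2\ \wedge\ \big(z_1=z_2\to g((f(z_1)+z_1)/2)=z_3\big).
\]
\end{example}

\section{The Arithmetic Algorithm}\label{sec:arith}

A solver for \LRA{} must solve linear programs whose right-hand sides lie in an arbitrary, possibly non-Archimedean, ordered vector space $\cM$. It can only add, scale and compare elements of $\cM$. We first replace the right-hand sides by integers.

\subsection{Rounding}

We use the following result \cite[(1.39)]{LLL}. Given $\alpha\in\Q^m$ and a rational $0<\varepsilon<1$, one can find in polynomial time $p\in\Z^m$ and $q\in\Z$ such that
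\begin{equation}\label{eq:lll}
|p_i-q\alpha_i|\le\varepsilon\ \text{ for all }i,\qquad 1\le q\le 2^{m(m+1)/4}\varepsilon^{-m}.
\end{equation}
For rational input vectors, the next lemma and its proof are due to Frank and Tardos \cite{FT}.

\begin{lemma}\label{lem:round}
There is a polynomial program that, given $v\in\cM^m$ and an integer $B\ge1$ in binary, returns $\bar v\in\Z^m$ such that $\lambda\cdot v$ and $\lambda\cdot\bar v$ have the same sign for all $\lambda\in\Z^m$ with $\|\lambda\|_1\le B$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(4B)$, $Q=2^{m^2}(4B)^m$ and $D=4BQ$. Suppose that $v\ne0$, and let $\mu=\max_i|v_i|\in\cM$. By binary search, find the largest integer $k_i\in[-D,D]$ with $k_i\mu\le Dv_i$. Put $\alpha_i=k_i/D$, so that $|v_i-\alpha_i\mu|\le\mu/D$.

Obtain $p$ and $q$ from \eqref{eq:lll}. Then $1\le q\le Q$ and $|p_i|\le Q$. The vector $v':=qv-\mu p\in\cM^m$ satisfies
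\[
|v'_i|\le q\mu/D+\varepsilon\mu\le\mu/(2B).
\]
For $\lambda$ as in the statement we have
\[
q\,(\lambda\cdot v)=(\lambda\cdot p)\,\mu+\lambda\cdot v',\qquad|\lambda\cdot v'|\le\mu/2 .
\]
So $\lambda\cdot v$ has the sign of the integer $\lambda\cdot p$ if this integer is non-zero, and the sign of $\lambda\cdot v'$ otherwise.

If $v_i\in\{0,\mu,-\mu\}$, then $\alpha_i$ is an integer and $v_i=\alpha_i\mu$. In this case $p_i=q\alpha_i$ and $v'_i=0$. Thus $v'$ has strictly smaller support than $v$.

Repeat with $v'$ in place of $v$ until the zero vector is reached. This gives $p^1,\dots,p^l$ with $l\le m$. The sign of $\lambda\cdot v$ is that of the first non-zero number among $\lambda\cdot p^1,\dots,\lambda\cdot p^l$, and it is zero if there is none. These integers are at most $BQ$ in absolute value. Hence $\bar v=\sum_j(BQ+1)^{l-j}p^j$ is as required. All integers involved have polynomially many bits, and integer multiples of elements of $\cM$ are computed by repeated doubling.
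\end{proof}

\subsection{The Solver for \LRA}

\noindent\framebox{\textbf{Step 1.}} Collect terms, clear denominators and split each equality into two inequalities. The constraint becomes a list of disequalities $c\cdot\ue\ne w$, together with a system of $m\ge1$ rows
\begin{equation}\label{eq:system}
A_r\cdot\ue\le v_r\quad\text{or}\quad A_r\cdot\ue<v_r\qquad(r=1,\dots,m).
\end{equation}
Here $A$ and $c$ have integer entries, and $v_r,w\in\cM$. Let $H\ge1$ bound the absolute values of the entries of $A$.

\smallskip
\noindent\framebox{\textbf{Step 2.}} Compute $\bar v$ by Lemma~\ref{lem:round}, with $B=m\cdot m!\,H^m$.

\smallskip
\noindent\framebox{\textbf{Step 3.}} Consider \eqref{eq:system} over $\Q$, with $\bar v$ in place of $v$. If it is infeasible, report that there is no solution. Otherwise compute the set $I$ of those weak rows which, when made strict, make it infeasible. These are at most $m+1$ rational linear programs, and they are solved in polynomial time \cite{Schrijver}.

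\smallskip
\noindent\framebox{\textbf{Step 4.}} Call $c\in\Q^n$ \emph{fixed} if $c=\sum_{r\in I}\kappa_rA_r$ for some rationals $\kappa_r$. In this case put $\val(c)=\sum_{r\in I}\kappa_rv_r\in\cM$. The $\kappa_r$ are found by Gaussian elimination.

If some disequality $c\cdot\ue\ne w$ has $c$ fixed and $\val(c)=w$, report that there is no solution. Otherwise, writing $u_i$ for the $i$-th unit vector, return the following links:
\begin{itemize}
\item $e_i=\val(u_i)$, whenever $u_i$ is fixed;
\item $e_i=e_j$, whenever $u_i-u_j$ is fixed and $\val(u_i-u_j)=0$.
\end{itemize}

\section{Correctness and Completeness Proofs}\label{sec:proofs}

For each solver we have to show two things. Every solution must satisfy the links returned. When the solver accepts, there must also be a solution that satisfies no other link.

\medskip
\noindent\textbf{Correctness and Completeness of the Combination Algorithm}

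\begin{theorem}\label{thm:comb}
If $T_1$ and $T_2$ have solvers, then $T_1\cup T_2$ is stably infinite and the algorithm of Section~\ref{sec:comb} is a solver for it.
\end{theorem}

\begin{proof}
The variables introduced by purification name terms, so they extend each solution in exactly one way. We may therefore assume that the input is $\phi_1\wedge\phi_2$.

Let $(\cN,\ub)$ be a solution over $\cM$. If it satisfies $E_{t-1}$, then its reduct solves the constraint submitted in round $t$. That round therefore does not fail, and $\ub$ satisfies the forced links $E_t$. By induction, a negative answer is correct, and all links returned are forced.

Now suppose that the algorithm stops with $E=E_t=E_{t-1}$. The last two rounds give, for $j=1,2$, a solution $(\cN_j,\ub^j)$ of $\phi_j$ with pattern exactly $E$. Here $\cN_j$ is a model of $T_j$ extending the reduct of $\cM$. By passing to extensions, we may assume that $\cN_1$ and $\cN_2$ have the same infinite cardinality $\kappa>|\cM|$.

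Since the patterns agree, the identity on $\cM$ extends to a bijection $\cM\cup\ub^1\to\cM\cup\ub^2$ that sends $\ub^1$ to $\ub^2$. Both complements have cardinality $\kappa$, so this extends to a bijection $\cN_1\to\cN_2$. Transport the structure of $\cN_2$ along it. The signatures are disjoint, so we obtain a model of $T_1\cup T_2$. This model extends $\cM$, and in it $\ub^1$ satisfies $\phi_1\wedge\phi_2$ with pattern $E$.

The same construction without variables gives every model an infinite extension. The time bound is Proposition~\ref{prop:term}.
\end{proof}

\begin{lemma}\label{lem:euf}
The program of Section~\ref{sec:euf} is a solver for $\EUF(\Sigma)$.
\end{lemma}

\begin{proof}
Both rules are sound in every extension of $\cM$. So a negative answer is correct, and the links returned are forced.

If the program accepts, let $\cN$ be the set of $\sim$-classes. No class contains two elements of $\cM$, so we may regard $\cM$ as a subset of $\cN$. Interpret $f$ as in $\cM$ on tuples from $\cM$, put $f([\ux])=[x]$ for each literal $f(\ux)=x$, and choose the remaining values arbitrarily. The Congruence Rule makes the literals agree with each other, and the Evaluation Rule makes them agree with $\cM$. The classes of the variables form a solution whose links are exactly those in $\sim$.
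\end{proof}

\medskip
\noindent\textbf{Correctness and Completeness of the Arithmetic Algorithm}

\begin{theorem}\label{thm:lra}
The algorithm of Section~\ref{sec:arith} is a solver for \LRA.
\end{theorem}

\begin{proof}
Call $\lambda\in\Q^m$ a \emph{refutation} of \eqref{eq:system} if $\lambda\ge0$, $\lambda A=0$, and either $\lambda\cdot v<0$, or $\lambda\cdot v=0$ and $\lambda$ is positive on a strict row. Fourier--Motzkin elimination is correct in every model of \LRA, and it forms only non-negative rational combinations of rows. Hence \eqref{eq:system} is infeasible in a model if and only if it has a refutation. In particular, feasibility is the same in $\cM$ and in all its extensions.

A refutation $\lambda$ is a sum of rational vectors on extreme rays of the cone $\{\lambda\ge0\mid\lambda A=0\}$. One of the summands is itself a refutation. Indeed, either some summand has negative product with $v$, or all these products are zero and some summand is positive on a strict row. By Cramer's rule, an extreme ray contains a non-zero integer vector with entries at most $m!\,H^m$. So if there is a refutation, there is an integer one with $\|\lambda\|_1\le B$.

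By Lemma~\ref{lem:round}, such refutations are the same for $v$ and for $\bar v$, whichever rows are strict. The tests of Step~3 therefore give the correct answers for $v$, in $\cM$ and in all its extensions. In particular, every solution satisfies $A_r\cdot\ub=v_r$ for $r\in I$, and hence $c\cdot\ub=\val(c)$ for every fixed $c$. This shows that negative answers are correct and that the links returned are forced.

Suppose that the algorithm accepts. For each weak row outside $I$, the system has a solution in $\cM^n$ at which that row is strict. By averaging we get a solution $p\in\cM^n$ of \eqref{eq:system} at which all rows outside $I$ are strict. Let $\ell^1,\dots,\ell^d$ be a basis of
$\{x\in\Q^n\mid A_r\cdot x=0\text{ for all }r\in I\}$.
Order $\cN=\cM\times\Q^d$ lexicographically and identify $\cM$ with $\cM\times\{0\}$. Put $b_i=(p_i,\ell^1_i,\dots,\ell^d_i)$. For every $c\in\Q^n$,
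\[
c\cdot\ub=(c\cdot p,\ c\cdot\ell^1,\dots,c\cdot\ell^d).
\]
Thus $\ub$ satisfies the rows in $I$ with equality and the other rows strictly. Moreover, $c\cdot\ub$ belongs to $\cM$ if and only if $c$ is fixed, and it then equals $\val(c)$. So $\ub$ satisfies all the disequalities, and its pattern is the one returned.
\end{proof}

A \emph{division node} divides an earlier node $t$ by the integer $1+\sum_i2^i\beta_i$, where the $\beta_i$ are earlier Boolean nodes read as bits.

\begin{theorem}\label{thm:uflra}
There is a polynomial-time algorithm that computes the UI of every primitive formula of $\LRA\cup\EUF(\Sigma)$. Its output is an ite-DAG with division nodes, or alternatively a definitional DAG without switched nodes.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:comb} and~\ref{thm:lra} and Lemma~\ref{lem:euf} give a solver. This solver needs only the symbols of the input, the symbols $0,1,+,\le$, multiplication by $-1$, and division by positive integers. So Lemma~\ref{lem:compile} needs switched nodes only for division, and by Lemma~\ref{lem:cover} the resulting DAG is the UI.

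For the second format, replace each division node by a new variable $y$ and add to $\delta$ the equation
\[
y+\textstyle\sum_i2^i\,\ite(\beta_i,y,0)=t .
\]
These equations determine the new variables uniquely, one after the other.
\end{proof}

\begin{remark}
A single run of a solver consists of explicit definitions and tested literals. It is thus a DAG-representation in the sense of \cite{GGK}, of polynomial size and with fixed coefficients. The UI is the disjunction of the accepting runs, so it can be written in that format in time $2^{n^{O(1)}}$, where $n$ is the input size. Given a model in which the UI holds, the run in that model yields one such disjunct that is true in it.
\end{remark}

\begin{remark}
Function symbols can be eliminated as well. Replace each $f(\ut)$ by $f'(d,\ut)$, where $d$ is a new variable. Since $d$ can be chosen outside $\cM$, solvability does not depend on the interpretation of $f'$ in $\cM$. We may therefore replace $f'$ by a projection in the output.
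\end{remark}

\begin{remark}
Lemma~\ref{lem:solver} gives further components. Let $T$ be convex, in a finite relational signature, with strong amalgamation and with constraint satisfiability in polynomial time. By amalgamation, $\phi(\ue,\ua)$ is solvable if and only if it is satisfiable together with the diagram of $\ua$. By strongly amalgamating two copies of a solution over $\ua$, one sees that an implicitly defined variable equals an entry of $\ua$. That entry is found by trying each in turn, so $T$ has a solver. Examples are free predicates, equivalence relations, and partial or linear orders.
\end{remark}

\medskip
\noindent\textbf{Transfer without Algorithms for Beth Definitions}

\begin{theorem}\label{thm:blackbox}
Let $T_1$ and $T_2$ be locally convex and have the Beth property; for instance, let them be convex and equality interpolating. If both have polynomial UIs, then $T_1\cup T_2$ has UIs, and definitional DAGs for them are computable in polynomial time.
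\end{theorem}

\begin{proof}
Run the combination algorithm with the solvers described in the proof of Lemma~\ref{lem:solver}. The only thing missing is the Beth program, which is called at most $n(n+2)$ times. Supply a tuple $\uy$ of $n(n+2)$ elements of $\cM$ as additional input.

Suppose that the $k$-th call concerns a constraint $\chi$ and a variable $e_i$. Test whether $\chi\wedge e_i=y_k$ is solvable. If it is, answer $y_k$; otherwise abort. When the algorithm ends, abort unless all unused entries of $\uy$ are equal to $a_0$.

By the Beth property, exactly one element of $\cM$ passes each of these tests, namely the forced value. So there is exactly one $\uy$ on which the run does not abort. On that $\uy$, the proof of Theorem~\ref{thm:comb} shows that the run decides solvability.

Apply Lemma~\ref{lem:compile} twice, to get a DAG $\delta$ for ``the run does not abort'' and a DAG $\Phi$ for ``the run accepts''. Then $\exists\uy\,(\delta\wedge\Phi)$ is a definitional DAG, and it is the UI by Lemma~\ref{lem:cover}.
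\end{proof}

\section{Lower Bounds and Characterization}\label{sec:lower}

In this section $h$ is a binary function symbol outside the signature of $T$, and $T^h$ denotes $T\cup\EUF(\{h\})$. The next proof uses $h$ to turn a disjunction of equalities into a binary choice between two terms. Iterating this choice gives a UI that depends on exponentially many values of $h$.

\begin{theorem}\label{thm:lower}
Suppose that $T$ has amalgamation and is not locally convex. Then there are constraints $\phi_n$ of $T^h$, with $O(n)$ symbols, such that every definitional DAG for a UI of $\exists\ue\,\phi_n$ has at least $2^n$ nodes.
\end{theorem}

\begin{proof}
Take a model $\cM_0$, a constraint $\gamma(\ux,\uc)$ and links $\epsilon_0,\dots,\epsilon_k$ that violate local convexity, with $k$ minimal. Then $k\ge1$. We may assume that the elements occurring in the links are among the $\uc$. By minimality, each $\epsilon_i$ is satisfied by some solution that satisfies none of the other links in the list.

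Add $\neg\epsilon_2,\dots,\neg\epsilon_k$ to $\gamma$. Now every solution satisfies $\epsilon_0\vee\epsilon_1$. Moreover, for $s=0,1$ there is a solution $\ub^s$ that satisfies $\epsilon_s\wedge\neg\epsilon_{1-s}$. By amalgamation and stable infiniteness, some infinite extension $\cM$ of $\cM_0$ contains both $\ub^0$ and $\ub^1$.

For $j=1,\dots,n$ take a fresh copy $\ux^j$ of $\ux$, and write the corresponding copy of $\epsilon_s$ as $p^s_j=q^s_j$. Let $\phi_n$ be
\[
u_n=w\ \wedge\ \bigwedge_{j=1}^n\Big(\gamma(\ux^j,\uc)\wedge\bigwedge_{s=0,1}\big(h(d^s_j,p^s_j)=u_j\ \wedge\ h(d^s_j,q^s_j)=h(u_{j-1},z_s)\big)\Big).
\]
The parameters are $z_0,z_1,u_0,w$ and $\uc$. All other variables are eliminated.

Consider any interpretation of $h$ on $\cM$ and any values of $z_0,z_1,u_0,w$ in $\cM$. Define elements $m_\omega$, for binary words $\omega$, by $m_\emptyset=u_0$ and $m_{\omega s}=h(m_\omega,z_s)$. We claim that
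\begin{equation}\label{eq:reach}
\phi_n\text{ is solvable over }(\cM,h)\iff m_\omega=w\text{ for some }\omega\in\{0,1\}^n .
\end{equation}
In a solution, for each $j$ there is an $s$ with $p^s_j=q^s_j$, and hence $u_j=h(u_{j-1},z_s)$. This proves the implication from left to right.

Conversely, suppose that $m_\omega=w$. Put $u_j=m_{\omega_1\dots\omega_j}$ and $\ux^j=\ub^{\omega_j}$. Let the $d^s_j$ be distinct new elements of a $T$-model extending $\cM$. We define $h$ on the pairs that begin with $d^s_j$ as $\phi_n$ requires. If $s=\omega_j$, the two required values are equal. If $s\ne\omega_j$, they concern different pairs. So there is no conflict, and \eqref{eq:reach} follows.

Since $\cM$ is infinite, we can choose $z_0\ne z_1$, $u_0$, $w$ and $h$ so that the $m_\omega$ with $|\omega|\le n$ are pairwise distinct and different from $w$. The UI is then false. Let $\exists\uy\,(\delta\wedge\Phi)$ be a definitional DAG for it with fewer than $2^n$ nodes. Choose $\uy$ so that $\delta$ is true; then $\Phi$ is false.

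The evaluation of $\delta$ and $\Phi$ applies $h$ to fewer than $2^n$ pairs. So it misses some pair $(m_\omega,z_s)$ with $|\omega|=n-1$. Change the value of $h$ at this pair to $w$. We obtain another model of $T^h$, in which $\delta$ is still true and $\Phi$ is still false. But in this model the UI is true by \eqref{eq:reach}, a contradiction.
\end{proof}

\begin{example}
The theorem applies to \LRA{} extended by $\max$, because $x=\max(y,z)$ implies $x=y\vee x=z$. It applies to the universal theory of the ordered field of reals, because $xy=0$ implies $x=0\vee y=0$. In both cases amalgamation follows from quantifier elimination.
\end{example}

The next lemma extracts Beth definitions from UIs. If a variable is implicitly defined, a suitable UI has to apply $h$ to its value.

\begin{lemma}\label{lem:extract}
If $T^h$ has UIs, then $T$ has UIs and the Beth property. If $T^h$ has polynomial UIs, then $T$ has polynomial UIs and polynomial Beth definitions.
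\end{lemma}

\begin{proof}
For $\cM\models T$, let $\cM^\pi$ be the expansion in which $h$ is the first projection. A program running in $\cM$ can simulate one running in $\cM^\pi$. A constraint without $h$ is solvable over $\cM$ if and only if it is solvable over $\cM^\pi$. This gives both statements about UIs. In particular, $T$ has amalgamation.

Let $\phi(\ue,\ua)$ be solvable over $\cM$, and suppose that it implicitly defines $e_i$. Let $\psi$ be a switched DAG for the UI of
\[
\phi':=\phi\wedge h(e_i,e_i)\ne e_i .
\]
Evaluate $\psi(\ua)$ in $\cM^\pi$, and let $C\subseteq\cM$ be the set of first arguments to which $h$ is applied. Take a solution $(\cN,\ub)$ of $\phi$ with $\cN$ infinite. The evaluation of $\psi(\ua)$ in $\cN^\pi$ is the same as in $\cM^\pi$.

We first show that $\psi(\ua)$ is false. Otherwise $\phi'$ has a solution $\ub'$ over $\cN^\pi$. Since $h$ is a projection on $\cN$, we have $b'_i\notin\cN$, and so $b'_i\ne b_i$. This solves \eqref{eq:twocopy}, which is impossible.

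Next we show that $b_i\in C$. Otherwise, change the value of $h(b_i,b_i)$ in $\cN^\pi$ to an element different from $b_i$. The evaluation of $\psi(\ua)$ is unaffected, so $\psi(\ua)$ remains false. But $\ub$ now satisfies $\phi'$, a contradiction.

Thus $b_i=c$ for some $c\in C$. Any other solution can be amalgamated with $(\cN,\ub)$, so by implicit definability it also gives $e_i$ the value $c$. This is the Beth property. In the polynomial case, a program computes $C$ and finds $c$ by testing the solvability of $\phi\wedge e_i=c'$ for each $c'\in C$.
\end{proof}

\begin{theorem}\label{thm:char}
For a universal, stably infinite theory $T$, the following are equivalent.
\begin{enumerate}
\item[\emph{(a)}] $T\cup\EUF(\Sigma)$ has polynomial UIs for every $\Sigma$.
\item[\emph{(b)}] $T\cup\EUF(\{h\})$ has polynomial UIs, where $h$ is a single binary symbol.
\item[\emph{(c)}] $T$ is locally convex and has polynomial UIs and polynomial Beth definitions.
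\item[\emph{(d)}] $T$ has a solver.
\end{enumerate}
The theories that satisfy these conditions are closed under disjoint union.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b). By Lemma~\ref{lem:extract}, $T$ has polynomial UIs and polynomial Beth definitions, and hence amalgamation. By Theorem~\ref{thm:lower}, it is locally convex. So (c) holds.

Lemma~\ref{lem:solver} shows that (c) implies (d). Theorem~\ref{thm:comb} and Lemma~\ref{lem:euf} show that (d) implies (a). Closure under union follows from (d) and Theorem~\ref{thm:comb}.
\end{proof}

For definitional DAGs, adding uninterpreted functions leaves no room between polynomial and exponential size.

\begin{corollary}\label{cor:gap}
Let $T$ have polynomial UIs. Exactly one of the following holds.
\begin{enumerate}
\item[\emph{(i)}] $T^h$ does not have UIs.
\item[\emph{(ii)}] $T^h$ has UIs, but for some constraints with $O(n)$ symbols their definitional DAGs need $2^n$ nodes.
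\item[\emph{(iii)}] Definitional DAGs for the UIs of $T^h$ are computable in polynomial time.
\end{enumerate}
Case \emph{(iii)} holds if and only if $T$ is locally convex and has the Beth property.
\end{corollary}

\begin{proof}
The theory $\EUF(\{h\})$ has a solver, so it satisfies condition (c) of Theorem~\ref{thm:char}. If $T$ is locally convex and has the Beth property, Theorem~\ref{thm:blackbox} therefore gives (iii). If $T$ lacks the Beth property, Lemma~\ref{lem:extract} gives (i). If $T$ is not locally convex, Theorem~\ref{thm:lower} gives (i) or (ii), and it excludes (iii).
\end{proof}

Finally, we show that the division nodes of Theorem~\ref{thm:uflra} cannot be dispensed with.

\begin{proposition}\label{prop:primes}
There are primitive formulae of $\LRA\cup\EUF(\{h\})$, of size polynomial in $n$, such that every ite-DAG for their UI has size $\Omega(2^n)$.
\end{proposition}

\begin{proof}
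With parameters $z_0,\dots,z_{n-1}$, consider the constraint
\[
\bigwedge_{i<n}\big(h(d_i,z_i)=x_i\wedge h(d_i,0)=0\wedge h(d_i,1)=x\big)\ \wedge\ \sum_{i<n}2^ix_i=1\ \wedge\ h(x,x)=1 .
\]
Work over $\Q$, and let the $z_i$ be the bits of a prime $D<2^n$. In any solution $x_i=z_ix$, and so $x=1/D$. Since the $d_i$ can be taken to be new elements, the constraint is solvable if and only if $h(1/D,1/D)=1$.

Let $h$ be identically zero. A DAG for the UI must apply $h$ to the pair $(1/D,1/D)$, since changing that single value changes the answer. On the other hand, the values of all its element nodes lie in the subring of $\Q$ generated by its coefficients. Hence $D$ divides the denominator of some coefficient.

This holds for every prime below $2^n$. By Chebyshev's estimate, the product of these primes has $\Omega(2^n)$ bits.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have characterized the universal, stably infinite theories whose union with \EUF{} has polynomial-time uniform interpolants, and shown that they are closed under disjoint union. The combination algorithm guesses no partition and calls the component solvers a linear number of times. Linear rational arithmetic is one of these theories. For convex theories the situation is thus as good as it is for satisfiability. For theories that are not convex over their models, exponential size is unavoidable whether or not $\mathrm P=\mathrm{NP}$.

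The upper bounds concern conjunctions of literals. An arbitrary quantifier-free formula with $k$ atoms is handled by at most $2^k$ calls. Exponential cost cannot be avoided there, as one sees by repeating the proof of Theorem~\ref{thm:lower} with the clauses $u_j=h(u_{j-1},z_0)\vee u_j=h(u_{j-1},z_1)$.

The polynomials obtained for arithmetic have high degree, because of lattice reduction and the generic translation of programs into DAGs. We make no claim about their practical performance. It remains to find direct constructions of small degree for fragments such as difference constraints, and to extend the characterization to theories that share symbols.

\end{document}
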